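\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\scrG}{\mathscr{G}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

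\begin{document}

\title[Moduli of bundles: all topological types]{Moduli of bundles over
rational surfaces and elliptic curves: all simple groups and all topological types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a compact connected simple Lie group, not necessarily simply
connected, and let $\Sigma$ be an elliptic curve. We describe every component of
the moduli space of flat $G$ bundles over $\Sigma$ by rational surfaces having
$\Sigma$ as an anti-canonical curve. Each surface, including those on the
boundary, carries a canonical rigid $Lie(G)$-bundle whose restriction to
$\Sigma$ realizes the correspondence. The surfaces may have $A_1$ and $A_2$
points, and we show that singular points cannot be avoided.
\end{abstract}

\maketitle

\section{Introduction}

Fix a complex elliptic curve $\Sigma$ with origin $0$. Del Pezzo surfaces of
degree $9-n$ with anti-canonical curve $\Sigma$ are parametrized by flat $E_n$
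bundles over $\Sigma$ \cite{Do,FMW}. Friedman and Morgan \cite{FM3} explained
this by constructing a rigid bundle on each such surface and restricting it to
$\Sigma$. Leung and Zhang found surfaces for the other simply connected groups,
in \cite{LZ1} for the simply laced ones and in \cite{LZ2} for the rest. Xu and
Zhang \cite{XZ} gave a second treatment of the non-simply laced groups.

These results concern topologically trivial bundles. Here we drop the
hypothesis that the group is simply connected and treat every topological type.
We also extend the Friedman--Morgan explanation to all cases. For non-simply
laced groups this is new even in the setting of \cite{LZ2}.

Let $\calM^{G,c}_\Sigma$ be the moduli space of flat $G$ bundles of type
$c\in\pi_1(G)$, or equivalently of S-equivalence classes of semistable
holomorphic bundles. Each class has a unique {\it regular} member, the one with
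automorphism group of least dimension. We shall define {\it rational surfaces
with $(G,c)$-configurations} (Definition~\ref{config}). They depend only on $c$
and the universal cover $\tilde G$, have at worst $A_1$ and $A_2$ points, and
contain $\Sigma\in|-K|$ in their smooth locus. Their moduli space is written
$\overline{\calS(\Sigma,G,c)}$. Those in general position are the {\it
$(G,c)$-surfaces}, and they form a subset $\calS(\Sigma,G,c)$. Bundles on a
singular surface are orbifold bundles. A $Lie(G)$-bundle $\scrG$ is {\it rigid}
if $H^1(\scrG)=H^2(\scrG)=0$.

\begin{theorem}\label{main}
Let $G$ be any compact connected simple Lie group and $c\in\pi_1(G)$.

(i) Every surface $S$ with a $(G,c)$-configuration carries a canonical rigid
$Lie(G)$-bundle $\scrG_S$, independent of the configuration.

(ii) If $c$ generates $\pi_1(G)$, there is an isomorphism
$$\phi:\overline{\calS(\Sigma,G,c)}\longrightarrow\calM^{G,c}_\Sigma$$
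such that $\scrG_S|_\Sigma$ is the adjoint bundle of the regular member of
$\phi(S)$. The subset $\calS(\Sigma,G,c)$ is open and dense, and on it
$\scrG_S|_\Sigma$ is flat. For arbitrary $G$ the same holds after dividing
$\overline{\calS(\Sigma,G,c)}$ by a finite group $A_G$, which translates the
blow-up data by torsion points.

(iii) The adjoint bundle of every semistable bundle in the class $\phi(S)$
extends to a $Lie(G)$-bundle over $S$.

(iv) The surfaces are smooth if $\tilde G=SU(n)$, or if $G$ is simply laced and
$c=1$. In every other case with $\dim\calM^{G,c}_\Sigma\geq2$, the adjoint
bundle of a general flat bundle of type $c$ has no rigid extension to any smooth
rational surface with anti-canonical curve $\Sigma$.
\end{theorem}

The structure group of $\scrG_S$ is the complex adjoint group, except in two
families of type $D$. There it is $PO(2n,\bbC)$, and it reduces to the identity
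component along $\Sigma$.

The proof uses three earlier ideas. The description of $\calM^{G,c}_\Sigma$ by a
Levi subgroup comes from \cite{Sch,BFM,FM1,Fr}. The lifting of bundles through a
unipotent radical is taken from \cite[\S3]{FM3}. Universal extensions go back to
Atiyah \cite{At}; for exceptional bundles on rational surfaces see \cite{Ku,HP}.
We now describe the surfaces informally.

\subsection{Non-simply laced groups and singular surfaces}
Our $G_2$-surfaces are cubic surfaces with two $A_2$ points. Our $F_4$-surfaces
are del Pezzo surfaces of degree $2$ with three $A_1$ points on a line. For
orthogonal and symplectic groups we use conic bundles with $m$ moving singular
fibers. Each of these consists of two lines meeting at a smooth point (kind I)
or at an $A_1$ point (kind II). There is also a double fiber, carrying two $A_1$
points, through each point of a fixed set $\Omega\subset\Sigma[2]$. Short roots
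are then classes of Weil divisors which are not Cartier.

These differ from the smooth surfaces of \cite{LZ2}, where the identification is
obtained inside a simply laced group containing $G$. The Lie algebra bundles
written down there do not themselves separate points of the moduli space. For
$B_n$, for instance, their restriction to $\Sigma$ depends only on the doubles
$2x_i$ of the blown-up points.

\subsection{Non-trivial topological types}
Table~\ref{table} lists all pairs $(\tilde G,c)$ up to automorphism, with the
model of surface used and a root system $R$ in its class group. The symbol $+b$
denotes a last blow-up at a fixed point. ``Vector'' is the central element whose
quotient is $SO$. The Levi subgroup $L$ is recalled in Section~\ref{curve}.

\begin{table}[ht]
\begin{tabular}{lllll}
$\tilde G$ & $c$ & $[L,L]$ & model & $R$\\ \hline
$SU(nk)$ & order $k\ge1$ & $SL_k^n$ & $A$ & $A_{n-1}$\\
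$Spin(2m)$ & $1$ & $1$ & I$(\emptyset)$ & $D_m$\\
$Spin(2m+1)$ & $1$ & $1$ & I$(\{0\})$ & $B_m$\\
$Sp(m)$ & $1$ & $1$ & II$(\emptyset)$ & $C_m$\\
$E_n,F_4,G_2$ & $1$ & $1$ & $E_n,F_4,G_2$ & $E_n,F_4,G_2$\\ \hline
$Spin(2m+3)$ & $\neq1$ & $SL_2$ & II$(\Sigma[2]\setminus\{0\})$ & $C_m$\\
$Spin(2m+4)$ & vector & $SL_2^2$ & II$(\Sigma[2])$ & $C_m$\\
$Spin(4m)$ & half-spin & $SL_2^m$ & I$(\{0\})+b$ & $B_m$\\
$Spin(4m+6)$ & order $4$ & $SL_2^m\times SL_4$ & II$(\Sigma[2])+b$ & $C_m$\\
$Sp(2m)$ & $\neq1$ & $SL_2^m$ & II$(\{0\})+b$ & $C_m$\\
$Sp(2m+1)$ & $\neq1$ & $SL_2^{m+1}$ & II$(\{0\})+b$ & $C_m$\\
$E_6$ & $\neq1$ & $SL_3^2$ & $G_2+b$ & $G_2$\\
$E_7$ & $\neq1$ & $SL_2^3$ & $F_4$ & $F_4$\\ \hline
\end{tabular}
\medskip
\caption{The pairs $(\tilde G,c)$ and their surfaces}\label{table}
\end{table}

We write $\bG$ for the complexification of $\tilde G$ and $\fg$ for its Lie
algebra. The image of a subgroup $H\subset\bG$ in the adjoint group is $\bar H$,
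and $X(H)$ is the character group. If $\xi$ is a principal bundle and $V$ a
representation, $V(\xi)$ is the associated bundle. A sheaf is {\it acyclic} if
all of its cohomology vanishes, including $H^0$.

\section{Reductions to Levi subgroups}\label{reduction}

\subsection{Bundles over the elliptic curve}\label{curve}
A {\it $c$-pair} is a pair of elements of $\tilde G$ with commutator $c$. We
recall the following; see \cite[Theorem 1.3.1]{BFM} and \cite{Sch,FM1,Fr}.

\begin{proposition}\label{known}
There is a standard parabolic subgroup $P=LU\subset\bG$, with $c\in[L,L]$ and
$[L,L]$ as in Table~\ref{table}, having the following properties. Let $\fz$ be
the center of $\fl$ and $W=N_{\bG}(L)/L$.

(i) Evaluating characters identifies the conjugacy classes of $c$-pairs in
$L\cap\tilde G$ with $\Hom(X(L),\Sigma)$. Each such pair has centralizer $\fz$
in $\fl$.

(ii) The moduli space of $c$-pairs in $\tilde G$ is $\Hom(X(L),\Sigma)/W$.

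(iii) $W$ is a Weyl group. Its simple reflections $s$ correspond to the minimal
standard Levi subgroups $L_s\supsetneq L$, by $N_{L_s}(L)/L=\{1,s\}$.
\end{proposition}

Put $r=\dim\fz$, and let $X_G\subset X(L)$ consist of the characters trivial on
$\pi_1(G)$. The holonomy of a flat $G$ bundle determines a $c$-pair up to
multiplication by elements of $\pi_1(G)$. Hence
\begin{equation}\label{quot}
\calM^{G,c}_\Sigma=\Hom(X(L),\Sigma)/(A_G\times W),\qquad
A_G=\Hom(X(L)/X_G,\Sigma).
\end{equation}
The group $A_G$ is trivial when $c$ generates $\pi_1(G)$.

For $y\in\Hom(X(L),\Sigma)$ let $\xi_y$ be the corresponding flat $\bar
L$-bundle, and put $\fh_y=H^0(\fg(\xi_y))$. A {\it lift} of an $\bar L$-bundle
$\xi$ is a $\bar P$-bundle whose quotient by $U$ is identified with $\xi$.

\begin{lemma}\label{oncurve}
(i) A stable $\bar L$-bundle of type $c$, whose associated line bundles are
given by $y|_{X(\bar L)}$, is isomorphic to $\xi_y$.

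(ii) The Lie algebra $\fh_y$ is reductive with Cartan subalgebra $\fz$. The
reflection in any of its roots lies in $W$ and fixes $y$.

(iii) Every semistable $\bar\bG$-bundle in the S-equivalence class of $\xi_y$ is
induced from a lift $\xi$ of $\xi_y$. One has $h^0(\fg(\xi))\ge r$, and the
lifts with equality form one orbit of the connected center of $L$.
\end{lemma}

\begin{proof}
(i) The bundle is flat unitary \cite{Ra}, so it comes from a $c$-pair in $L$
whose invariant $y'$ agrees with $y$ on $X(\bar L)$. Multiplying the pair by
central elements of $\tilde G$, we can arrange $y'=y$.

(ii) The algebra $\fh_y$ is the centralizer of the $c$-pair, so it is reductive.
The centralizer of $\fz$ in it is $\fh_y\cap\fl=\fz$. A root reflection is
represented by an element which centralizes the pair and normalizes $\fz$, hence
also $L$.

(iii) A lift is given by an operator $\bar\partial+A$ with
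$A\in\Omega^{0,1}(\fu(\xi_y))$. We remove the exact part of $A$ by gauge
transformations, one step of the central series of $U$ at a time. This leaves
$A=n\,d\bar z$ with $n\in\fh_y\cap\fu$, which is the nilradical of a Borel
subalgebra of $\fh_y$.

Any semistable bundle in the class has a reduction to some parabolic subgroup
whose Levi quotient induces the flat member \cite{Ra}. The same argument
presents it by a nilpotent $n\in\fh_y$, and we can conjugate $n$ into
$\fh_y\cap\fu$.

Finally, $\fg(\xi_y)$ is a sum of flat line bundles, and $n$ preserves the
isotypic summands. So $H^0(\fg(\xi))$ is the centralizer of $n$ in $\fh_y$. Its
dimension is at least $r$, with equality exactly for regular $n$. The regular
elements of the nilradical form one orbit of the Borel subgroup.
\end{proof}

\subsection{Surfaces with configurations}\label{surfaces}
Let $I$ be the lattice with orthogonal basis $h,e_1,\dots,e_N$, where $h^2=1$
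and $e_i^2=-1$. Put $K=-3h+\sum e_i$ and $\deg D=-K\cdot D$. Given a degree
preserving homomorphism $u:I\to\Pic\Sigma$, embed $\Sigma$ in $\bbP^2$ by
$u(h)$. Then blow up the points $u(e_1),\dots,u(e_N)$ of its strict transform,
in this order. We obtain a surface $\tilde S_u$ with Picard group $I$,
anti-canonical curve $\Sigma$ and restriction map $u$.

The classes $e_i-e_{i+1}$ and $h-e_1-e_2-e_3$ are the simple roots of a Coxeter
group $\tilde W$. We use two standard facts (see \cite{Ha}).
\begin{itemize}
\item[(S1)] Let $w\in\tilde W$, and suppose $u(\beta)\ne0$ for every {\it
inversion} $\beta$ of $w$, that is, every positive root with $w\beta<0$. Then
there is an isomorphism $\tilde S_u\to\tilde S_{u\circ w^{-1}}$ which is the
identity on $\Sigma$ and induces $w$.
\item[(S2)] The class $h-\sum\varepsilon_ie_i$, with
$1\gg\varepsilon_1\gg\dots\gg\varepsilon_N>0$, is ample. It is positive on all
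positive roots.
\end{itemize}
For a simple reflection, (S1) is the exchange of two blow-ups at distinct
points, or a quadratic Cremona transformation. The general case follows by
induction on the length.

A {\it model} consists of a set $J\subset I$ of positive roots, a root system
$R$ in $\Pi=I/\bbZ J$, and a base point $u_0$. Unless stated otherwise, $u_0$
sends each basis vector $D$ to $\calO(\deg D\cdot(0))$. We use the same letters
for classes in $I$ and in $\Pi$.

\smallskip
{\it Model $A$.} Here $J=\emptyset$. The $e_i$ are some classes $b_\nu$, sent by
$u_0$ to distinct points, followed by $l_1,\dots,l_n$. We put
$R=\{l_i-l_j: i\ne j\}$. There are no $b_\nu$ if $c=1$; otherwise their number
is given in Section~\ref{typeA}.

\smallskip
{\it Models {\rm I}$(\Omega)$ and {\rm II}$(\Omega)$.} Put $s=e_1$ and
$f=h-e_1$. After $e_1$ comes a pair $a_p,\hat a_p$ for each $p\in\Omega$. Both
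are sent to $(p)$ by $u_0$, and $J$ contains $a_p-\hat a_p$ and $f-a_p-\hat
a_p$. Thus $2a_p=f$ in $\Pi$. Next come $l_1,\dots,l_m$ in kind I, or
$l_1,\hat l_1,\dots,l_m,\hat l_m$ with $l_i-\hat l_i\in J$ in kind II. The system
$R$ consists of $\pm(l_i-l_j)$ and $\pm(f-l_i-l_j)$ for $i\neq j$, together with
$$\pm(a_0-l_i)\ \text{ in I}(\{0\}),\qquad \pm(f-2l_i)\ \text{ in kind II}.$$

{\it Models $E_n,G_2,F_4$.} Take $N=n,6,7$ respectively. Let $J=\emptyset$ for
$E_n$, and otherwise
\begin{align*}
G_2:\quad&J=\{e_1-e_2,\ e_2-e_3,\ e_4-e_5,\ e_5-e_6\},&\ell&=h-e_1-e_4,\\
F_4:\quad&J=\{h-e_1-e_2-e_3,\ e_4-e_5,\ e_6-e_7\},&\ell&=h-e_4-e_6.
\end{align*}
The system $R$ consists of the non-zero images of the roots of $I$. In the last
two models $\deg\ell=1$, and $-K$ equals $3\ell$, respectively $2\ell$.

\smallskip
A model $+b$ has one more basis vector $b$, placed last, with the same $J$ and
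$R$.

Give $\Pi$ the rational intersection form obtained by projecting orthogonally to
$J^\perp$. Then $R$ has the type shown in Table~\ref{table}. Its simple roots
are the images of simple roots of $I$ that lie in $R$, together with $f-2l_1$ in
kind II. The map $u_0$ kills $J$ and $R$. Put
$$F=R^\perp\subset\Pi,\qquad X=\Pi/F,\qquad Y=u_0+\Hom(X,\Sigma).$$

For $u\in Y$, each element of $J$ is the class of a $(-2)$-curve on $\tilde
S_u$. It is the strict transform of an exceptional curve or of a line, and once
it is disjoint from $\Sigma$ later blow-ups do not affect it. Let $\pi:\tilde
S_u\to S_u$ contract these curves. We regard $S_u$ as an orbifold, with isotropy
group $\mu_k$ at an $A_{k-1}$ point. Its Picard group is then $\Pi$. For a vector
bundle $V$, the Riemann--Roch formula \cite{Ka,Re} reads
\begin{equation}\label{RR}
\chi(V)=\operatorname{rk}V+\tfrac12\deg V+\operatorname{ch}_2(V)
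-\sum\frac{i(k-i)}{2k}.
\end{equation}
The sum runs over the singular points and over the characters $0\le i<k$ in the
fiber of $V$, counted with multiplicity.

\begin{definition}\label{config}
A {\it framing} of an orbifold surface $S\supset\Sigma$ is a homomorphism
$F\to\Pic S$. An isomorphism of framed surfaces must respect the framings and be
the identity on $\Sigma$. A {\it $(G,c)$-configuration} on $S$ is an isomorphism
with some $S_u$, $u\in Y$, for the model of Table~\ref{table}. We call $S$ a
{\it $(G,c)$-surface} if moreover $u(\gamma)\ne0$ for all $\gamma\in R$.
\end{definition}

The framing records the fixed classes, such as the ruling. In the models
$E_n,F_4,G_2$ it is determined by $K$.

\begin{lemma}\label{lattice}
(i) $X$ is the weight lattice of $R$. Thus $W(R)$ acts on $\Pi$ and on $Y$, and
a reflection $s_\gamma$ fixes $u$ if and only if $u(\gamma)=0$.

(ii) Every isometry of $\Pi$ which fixes $F$ pointwise and preserves the
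function $D\mapsto\chi(\calO(D))$ lies in $W(R)$.

(iii) If $\gamma\in R$ is positive, no effective class on $S_u$ is numerically a
negative multiple of $\gamma$.
\end{lemma}

\begin{proof}
(i) This is classical for $E_n$ \cite{Ma}. In model $A$ we have
$X=\bigoplus\bbZ l_i/\bbZ\sum l_i$. For $G_2$ and $F_4$ we have
$\Pi=F\oplus\bbZ R$. In the conic models $F$ is spanned by $f$, the $a_p$, the
class $b$ if present, and
$$\textstyle 2s-\sum l_i\ \text{ in kind I},\qquad s-\sum l_i\ \text{ in kind II}.$$
The $-l_i$ map to the usual coordinate vectors. So $s$ maps to a spin weight in
kind I, while $X=\bigoplus\bbZ l_i$ in kind II. The last assertion holds because
each coroot maps the weight lattice onto $\bbZ$.

(ii) For $E_n$ see \cite{Ma}. For $G_2$ and $F_4$, the Weyl group is the full
isometry group of the root lattice. In model $A$ the isometry must permute the
$l_i$.

In a conic model, consider the classes of degree $1$ and square $l_1^2$ which
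are orthogonal to $f$, and to $b$ if present. They are $l_i+\eta$ and
$f-l_i+\eta$ with $\eta$ torsion. A non-zero $\eta$ is not Cartier at the
singular points of some $a_p$, so it lowers $\chi$ by \eqref{RR}. Hence the
isometry permutes the pairs $\{l_i,f-l_i\}$, and this signed permutation
determines it. In I$(\emptyset)$ the number of sign changes is even, since the
image of $s$ is integral.

(iii) If $\gamma$ is simple, $\pi^*\gamma$ is a positive root of $I$ plus a
non-negative combination of $J$. Now apply (S2).
\end{proof}

\begin{lemma}\label{remarking}
Let $\gamma\in R$ be simple and $u(\gamma)\ne0$. Then there is an isomorphism of
framed surfaces $S_u\to S_{s_\gamma u}$ inducing $s_\gamma$.
\end{lemma}

\begin{proof}
By (S1), it is enough to find $w\in\tilde W$ which permutes $J$, induces
$s_\gamma$, and each of whose inversions $\beta$ satisfies $\gamma=\beta$ or
$\gamma=2\beta$ in $\Pi$. There are three cases.

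If $\gamma$ is the image of a simple root orthogonal to $J$, take the reflection
in that root.

If $\gamma$ is the image of a simple root joining two $A_{k-1}$ chains of $J$
into a chain $A_{2k-1}$, take the permutation of $2k$ letters exchanging the two
blocks. All its inversions map to $\gamma$.

If $\gamma=f-2l_1$, take the reflection in $f-l_1-\hat l_1$. Its inversions map
to $\gamma$ or to the classes $a_p-l_1$.
\end{proof}

\begin{proposition}\label{torelli}
The moduli space $\overline{\calS(\Sigma,G,c)}$ of framed surfaces admitting a
$(G,c)$-configuration is $Y/W(R)$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lattice} and~\ref{remarking}, $S_u\cong S_{u'}$ if and only if
$u'\in W(R)u$. The $S_u$ form a family over $Y$. Conversely, in any smooth
family of such framed orbifolds the Picard group is locally constant, because
$H^1(\calO)=H^2(\calO)=0$. Restriction to $\Sigma$ gives local holomorphic maps
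to $Y$. By Lemma~\ref{lattice}(ii) they induce the classifying map to $Y/W(R)$.
So this quotient is the coarse moduli space.
\end{proof}

\subsection{Restriction to the anti-canonical curve}
Let $A,B$ be coherent sheaves on $S_u$ which are locally free near $\Sigma$.
Serre duality and $K=-\Sigma$ give an exact triangle
\begin{equation}\label{triangle}
\RHom(B,A)^*[-2]\longrightarrow\RHom(A,B)\longrightarrow
\RHom(A|_\Sigma,B|_\Sigma).
\end{equation}
Call $A$ {\it exceptional} if $\RHom(A,A)=\bbC$. Then $A|_\Sigma$ is simple by
\eqref{triangle}, hence stable \cite{At}. Line bundles are exceptional.

\begin{lemma}\label{hom}
Let $V,V'$ be vector bundles of equal rank and degree whose restrictions to
$\Sigma$ are stable. In model $A$ assume that they are trivial on a general
member of $|h|$, and in the conic models on a general member of $|f|$.

(i) If $\chi(V,V')=0$ and $\det V'-\det V$ is not effective, then
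$\sHom(V,V')$ is acyclic.

(ii) If $\chi(V,V')>0$ and $\det V=\det V'$, then $V\cong V'$.

(iii) $\calO(D)$ is acyclic if $D$ is a negative root of $R$, or $l_i-a_p$, or
$a_p-a_{p'}$ with $p\neq p'$.
\end{lemma}

\begin{proof}
We claim that $\Hom(V,V'(-\Sigma))=0$. In model $A$ and the conic models,
restrict to the general curve. In the other models $\Sigma^2>0$, so
$\Hom(V|_\Sigma,V'(-n\Sigma)|_\Sigma)=0$ for all $n\geq1$, and the claim again
follows.

Exchanging $V$ and $V'$ gives $\Ext^2(V,V')=0$. Moreover, a non-zero map $V\to
V'$ is non-zero on $\Sigma$, hence an isomorphism there. Its determinant is thus
a non-zero section of $\det V'-\det V$. This proves (i) and (ii).

In (iii), the class $D$ has degree $0$. It is not effective, by
Lemma~\ref{lattice}(iii) or because it is a non-zero torsion class. Either
$D^2=-2+j/2$ and $D$ is non-Cartier at exactly $j$ points of type $A_1$, or
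$D^2=-2/3$ and $D$ is non-Cartier at two $A_2$ points. So $\chi(\calO(D))=0$ by
\eqref{RR}, and (i) applies.
\end{proof}

\begin{lemma}\label{ext}
Let $E$ be a line bundle. Let $A$ be an exceptional sheaf, locally free near
$\Sigma$, with $\RHom(E,A)=0$ and $d=\deg(A\otimes E^{-1})>0$. Then
$\RHom(A,E)=\bbC^d[-1]$, so there is a universal extension
$$0\to E^{\oplus d}\to\Phi_EA\to A\to0.$$
For two such sheaves, $\RHom(\Phi_EA,\Phi_EA')=\RHom(A,A')$. In particular
$\Phi_EA$ is exceptional.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{triangle} and the stability of
$A|_\Sigma$. Universality gives $\RHom(\Phi_EA,E)=0$. Since also
$\RHom(E,A')=0$, we get
$\RHom(\Phi_EA,\Phi_EA')=\RHom(\Phi_EA,A')=\RHom(A,A')$.
\end{proof}

\subsection{The reduction}

\begin{definition}\label{taut}
A {\it tautological system} is an $\bar L$-bundle $\calL_u$ over each $S_u$,
$u\in Y$, of type $c$ along $\Sigma$, with the following properties.
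\begin{itemize}
\item[(T1)] The map $\theta:X(\bar L)\to\Pi$ given by associated line bundles is
independent of $u$, and $u_0\circ\theta=0$. Modulo $F$ it extends to an
isomorphism $X(L)\cong X$ matching the simple reflections of $W$ and $W(R)$.
\item[(T2)] The bundles $[\fl,\fl](\calL_u)$ and $\fu^-(\calL_u)$ are acyclic,
where $\fu^-$ is opposite to $\fu$.
\item[(T3)] Let $w$ be $1$ or a simple reflection, and let $\psi:S_u\to S_{wu}$
be a framed isomorphism inducing $w$. Then $\psi^*\calL_{wu}$ is isomorphic to
the conjugate of $\calL_u$ by a representative of $w$ in $N_{\bG}(L)$.
\end{itemize}
\end{definition}

For the two rows of Table~\ref{table} with $\Omega=\Sigma[2]$, we allow the
factor $SO_4$ or $SO_6$ of the Levi subgroup to be replaced by the full
orthogonal group, and fix an orientation along $\Sigma$. The larger group
centralizes $\fz$ and normalizes $U$ and each $L_s$, so the arguments below
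apply to it unchanged.

\begin{remark}
By (T2) and \eqref{triangle}, $[\fl,\fl](\calL_u)|_\Sigma$ has no sections. This
forces $\calL_u|_\Sigma$ to be stable. Indeed, a destabilizing parabolic
reduction would give a subbundle of degree $\ge0$ with a trivial quotient, and
such a bundle has a section. By (T1) the associated line bundles have degree
zero. So $L$ is the Levi subgroup attached to the type of $\calL_u|_\Sigma$.
Outside type $A$, the table shows that this determines the type up to an
automorphism of $\tilde G$. Hence the type needs checking only for $SU(nk)$.
\end{remark}

\begin{proposition}\label{criterion}
If a tautological system exists, then parts (i)--(iii) of Theorem~\ref{main}
hold.
\end{proposition}

\begin{proof}
By (T1) we may regard $y=u-u_0$ as a point of $\Hom(X(L),\Sigma)$.
Proposition~\ref{torelli} and \eqref{quot} then give the isomorphism $\phi$, and
Lemma~\ref{oncurve}(i) gives $\calL_u|_\Sigma\cong\xi_y$. Call a $Lie(G)$-bundle
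over $S_u$ {\it admissible} if it is induced from a lift of $\calL_u$.

First, restriction is a bijection from lifts of $\calL_u$ to lifts of $\xi_y$.
Filter $U$ by its central series. Each graded piece $\mathfrak v$ is dual to a
summand of $\fu^-$. By (T2) and \eqref{triangle},
$$H^i(S_u,\mathfrak v(\calL_u))\cong H^i(\Sigma,\mathfrak v(\xi_y))
\quad\text{for all }i.$$
At each central extension, the obstruction to lifting lies in $H^2=0$, the lifts
form a torsor under $H^1$, and their automorphisms are $H^0$. By induction,
restriction is an equivalence between the groupoids of lifts. Together with
Lemma~\ref{oncurve}(iii), this proves part (iii).

Next we single out the rigid bundle. An admissible $\scrG$ is filtered with
associated graded bundle $\fg(\calL_u)$. Hence $H^2(\scrG)=0$ and
$\chi(\scrG)=r$. Since $\scrG$ is self-dual, \eqref{triangle} gives an exact
sequence
$$0\to H^0(\scrG)\to H^0(\scrG|_\Sigma)\to H^1(\scrG)^*.$$
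So $r+h^1(\scrG)\le h^0(\scrG|_\Sigma)\le r+2h^1(\scrG)$. Thus $\scrG$ is rigid
if and only if $\scrG|_\Sigma$ is regular. The connected center of $L$ acts
compatibly on lifts over $S_u$ and over $\Sigma$. By Lemma~\ref{oncurve}(iii),
there is therefore exactly one rigid admissible bundle $\scrG_u$ up to
isomorphism.

The condition that $u(\gamma)\neq0$ for all $\gamma\in R$ is open and dense.
When it holds, no reflection fixes $y$, so $\fh_y=\fz$. Then the only lift is
the split one, and $\scrG_u|_\Sigma$ is flat.

It remains to prove that $\psi^*\scrG_{u'}\cong\scrG_u$ for every framed
isomorphism $\psi:S_u\to S_{u'}$. By Lemma~\ref{lattice}(ii), $\psi$ induces
some $w\in W$. If $w=1$, the claim follows from (T3).

Suppose that $w=s$ is simple and $su\ne u$. Then $\fh_y\cap\fl_s=\fz$ by
Lemma~\ref{oncurve}(ii), so $(\fu\cap\fl_s)(\calL_u)$ is acyclic. Let $P_s$ be
the standard parabolic subgroup with Levi factor $L_s$. It follows that the
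admissible bundles are exactly those induced from $\bar P_s$-bundles whose Levi
quotient is induced from $\calL_u$. By (T3), $\calL_u$ and $\psi^*\calL_{su}$
induce the same $\bar L_s$-bundle. So $\psi$ preserves admissibility, and the
claim follows.

For general $w$, let $\gamma>0$ be a root with $u(\gamma)=0$. It is effective by
Lemma~\ref{hom}(iii) and \eqref{triangle}. Then $w\gamma$ is effective, hence
positive. Thus $u$ is non-zero on all inversions of $w$. Applying
Lemma~\ref{remarking} along a reduced word for $w$, we factor $\psi$ into
isomorphisms of the two kinds already treated.
\end{proof}

\section{Flat $G$ bundles over elliptic curves and rational surfaces:
all topological types}\label{cases}

We now construct a tautological system for each row of Table~\ref{table}.

\subsection{The topologically trivial bundles}
Here $L$ is a maximal torus and $R$ is the root system of $G$. Define $\calL_u$
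by the inclusion $\theta:\bbZ R\to\Pi$, so that
$$\fg(\calL_u)=\calO^{\oplus r}\oplus\bigoplus_{\gamma\in R}\calO(\gamma).$$
Property (T1) is Lemma~\ref{lattice}(i), and (T2) is Lemma~\ref{hom}(iii).
Property (T3) holds because a torus bundle is determined by its associated line
bundles. This settles all simply connected groups.

\subsection{The $SU(nk)$ bundles}\label{typeA}
Let $1\le d<k$ be coprime. The pair $(k,d)$ is reached from $(1,1)$ by steps
$$(k',d')\longmapsto(k'+d'+tk',\ d'+tk'),\qquad t\ge0.$$
Indeed, a step is undone by taking $k'=k-d$ and $d'\equiv d\pmod{k'}$ with
$1\le d'\le k'$. Let $t_1,\dots,t_\mu$ be the values of $t$ used, and put
$\tau_\nu=t_1+\dots+t_\nu$. Take model $A$ with fixed classes
$b_1,\dots,b_\mu,b'_0,\dots,b'_{\tau_\mu}$, and set
$$E_\nu=\calO(b_\nu-b'_0-\dots-b'_{\tau_\nu}),\qquad\deg E_\nu=-\tau_\nu.$$

Let $A$ be $\calO(l_i)$, or $E_{\nu'}$ with $\nu'<\nu$. The derived direct image
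of $A\otimes E_\nu^{-1}$ on $\bbP^2$ is the ideal sheaf of one point, so
$\RHom(E_\nu,A)=0$. By Lemma~\ref{ext} we may therefore define
$$V_i=\Phi_{E_\mu}\cdots\Phi_{E_1}\calO(l_i).$$
After twisting by $E_\nu^{-1}$, the rank and degree at stage $\nu$ follow the
steps above. So $V_i$ is an exceptional bundle of rank $k$ and degree congruent
to $d$ modulo $k$. Moreover
$$\det V_i-\det V_j=l_i-l_j,\qquad\RHom(V_i,V_j)=R\Gamma(\calO(l_j-l_i)).$$

Let $\calL_u$ be the $\bar L$-bundle defined by $\bigoplus V_i$. As $d$ varies,
its type runs through all central elements of order $k$. The group $X(L)$ is
generated by the $n$ determinants, subject to their sum being zero. Sending them
to the $l_i$ gives (T1). We have
$\fu^-(\calL_u)=\bigoplus_{i<j}\sHom(V_i,V_j)$, which gives (T2). The $E_\nu$
lie in $F$, so $V_i$ depends only on $l_i$ and the framing. This gives (T3).

\subsection{The orthogonal bundles with $w_2\ne0$}\label{orth}
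These are the rows $Spin(2m+3)$ and $Spin(2m+4)$. The bundle
$$\calV=\bigoplus_{i=1}^m\big(\calO(l_i)\oplus\calO(f-l_i)\big)\oplus
\bigoplus_{p\in\Omega}\calO(a_p)$$
has a natural quadratic form with values in $\calO(f)$, and this decomposition
defines $\calL_u$. When $|\Omega|=4$, the discriminant $\sum a_p-2f$ is trivial
on $\Sigma$, so $\calV|_\Sigma$ can be oriented.

Let $\delta_1,\dots,\delta_m$ be the characters of the $GL_1$ factors of the
Levi subgroup of $SO$. No spin weight is a character of $L$, so
$X(L)=\bigoplus\bbZ\delta_i$. We have
$$\theta(\delta_i-\delta_j)=l_j-l_i,\qquad\theta(\delta_i+\delta_j)=f-l_i-l_j.$$
When $|\Omega|=3$ we also have $\theta(\delta_i)=\sum a_p-f-l_i$. All these
classes are killed by $u_0$, and $\delta_i\mapsto-l_i$ gives (T1).

The bundle $[\fl,\fl](\calL_u)$ is a sum of line bundles $\calO(a_p-a_{p'})$.
The summands of $\fu^-(\calL_u)$ have classes $l_j-l_i$ and $l_i+l_j-f$ for
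$i<j$, and $l_i-a_p$. So (T2) is Lemma~\ref{hom}(iii).

A simple reflection permutes the summands of $\calV$. For the exchange of $l_1$
and $f-l_1$, we correct the determinant by acting with $-1$ on one $\calO(a_p)$.
This proves (T3).

\subsection{The remaining classical bundles}\label{odd}
These are the four conic rows containing $b$. Put
$$a=a_0,\quad E=\calO(a-b),\quad\lambda=f-b,\quad V^\dagger=V^*(\lambda).$$
Let $A$ be $\calO(l_i)$, or $\calO(a_p)$ with $p\ne0$. As $A(-a)$ is trivial on
the $(-1)$-curve $b$, we have $\RHom(E,A)=R\Gamma(A(-a))=0$ by
Lemma~\ref{hom}(iii). Lemma~\ref{ext} gives exceptional bundles of rank $2$ and
degree $1$:
$$V_i=\Phi_E\calO(l_i),\qquad T_p=\Phi_E\calO(a_p)\quad(p\ne0).$$

For $Sp(2m+1)$ we need one more bundle. The class $a$ is non-Cartier at two
points. Let $q$ be the one at which $s-\sum l_i$ is Cartier; it is determined by
the framing. The ideal sheaf $I_q$ on the orbifold is acyclic. The Koszul
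resolution gives $\RHom(\calO_q,I_q)=\bbC[-1]$, so $I_q$ is exceptional. As
before, we may put
$$T_0=\Phi_E(I_q(a)).$$
Since $\calO(-b)$ is acyclic, $\Ext^1(I_q(a),E)=\Ext^2(\calO_q(a),E)$. Thus the
extension is locally the Koszul extension at $q$, and $T_0$ is locally free. Its
determinant is $\lambda$, so it has a symplectic form with values in
$\calO(\lambda)$.

All these bundles are trivial on a general fiber. Let $D$ be $l_i$, or $a_p$
with $p\neq 0$. Then $(\Phi_E\calO(D))^\dagger$ is an extension of $\calO(a)$ by
$\calO(f-D-b)$. Both $\calO(a)$ and $\calO(f-D)$ are trivial on $b$. So in the
Grothendieck group
\begin{equation}\label{dual}
[(\Phi_E\calO(D))^\dagger]=[\calO(a)]+[\calO(f-D)]-[\calO_b]=[E]+[\calO(f-D)].
\end{equation}
For $D=a_p$, Lemma~\ref{hom}(ii) now gives $T_p^\dagger\cong T_p$. The resulting
form is symmetric or skew, since $T_p$ is simple. It is not skew, since
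$\det T_p-\lambda=a_p-a\ne0$. Put
$$\calV=\bigoplus_{i=1}^m(V_i\oplus V_i^\dagger)\oplus\calV_0,\qquad
\calV_0=\begin{cases}0&\text{for }Spin(4m)\text{ and }Sp(2m),\\
T_0&\text{for }Sp(2m+1),\\
\bigoplus_{p\ne0}T_p&\text{for }Spin(4m+6).\end{cases}$$
With its symmetric or skew form valued in $\calO(\lambda)$, this defines
$\calL_u$. In the last case the discriminant $\sum_{p\ne0}(a_p-a)$ is trivial on
$\Sigma$, and we choose the orientation of type $c$.

Let $\delta_i$ be the determinant of the $i$-th $GL_2$ factor. Then
$X(\bar L)=\bigoplus\bbZ\delta_i$, and
$\theta(\delta_i)=\det V_i^\dagger-\lambda=a-l_i$. The lattice $X(L)$ equals
$X(\bar L)$, except for $Spin(4m)$, where one adjoins $\frac12\sum\delta_i$.
These are the weight lattices of $C_m$ and $B_m$ respectively, which proves
(T1).

For (T2), the bundle $[\fl,\fl](\calL_u)$ is a sum of trace-free endomorphism
bundles of exceptional bundles, of line bundles $\calO(a_p-a)$, and of bundles
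$\sHom(T_p,T_{p'})$ with $p,p',0$ distinct. These are acyclic by
Lemmas~\ref{hom} and~\ref{ext}. The summands of $\fu^-(\calL_u)$ are
$$\sHom(V_i,V_j),\quad\sHom(T_p,V_i),\quad\sHom(V_i^\dagger,V_j)\qquad(i<j),$$
together with $(\Lambda^2V_i)(-\lambda)=\calO(l_i-a)$ for orthogonal groups, or
the summand $(S^2V_i)(-\lambda)$ of $\sHom(V_i^\dagger,V_i)$ for symplectic
groups.

By Lemma~\ref{ext}, the first two have the cohomology of $\calO(l_j-l_i)$ and
$\calO(l_i-a_p)$, so they are acyclic. For $p=0$ we use here that
$\RHom(\calO_q(a),\calO(l_i))=0$, because $l_i-a$ is not Cartier at $q$. Next,
$\chi(E,V_j)=1$ and $\chi(\calO(f-l_i),E)=\chi(\calO(l_i-a-b))=-1$. So
\eqref{dual} gives
$$\chi(V_i^\dagger,V_j)=\chi(\calO(l_i+l_j-f)),\qquad
\det V_j-\det V_i^\dagger=l_i+l_j-f.$$
This class is a negative root for $i\ne j$, and also for $i=j$ in kind II. Hence
Lemma~\ref{hom} completes the proof of (T2).

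Property (T3) is clear for $w=1$ and for the reflections in $l_i-l_{i+1}$. For
the other simple reflection, $\psi^*V_1$ is an exceptional extension of
$\calO(f-l_1)$ by $E$. By \eqref{dual} and Lemma~\ref{hom}(ii), it is isomorphic
to $V_1^\dagger$. The other $V_i$ and the $T_p$ are unchanged, so (T3) holds.

\subsection{The $E_6$ and $E_7$ bundles}\label{exc}
Put $(k,D_0)=(3,b)$ for $E_6$ and $(k,D_0)=(2,\ell)$ for $E_7$. All singular
points are of type $A_{k-1}$, and $\Pi$ is torsion-free. Call a bundle {\it
standard} if it is exceptional of rank $k$ and its fiber at each singular point
is the regular representation of $\mu_k$. Twists of standard bundles by line
bundles are standard.

\begin{lemma}\label{standard}
(i) Standard bundles $V,V'$ of equal degree satisfy
$$\chi(V,V')=1+\tfrac12(\det V'-\det V)^2.$$
In particular, a standard bundle is determined by its determinant.

(ii) For each long root $\kappa\in R$ there is a standard bundle with
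determinant $D_0+\kappa$. It is filtered by line bundles.
\end{lemma}

\begin{proof}
(i) By \eqref{triangle}, $\chi(V,V')=\chi(V',V)$. The class $x=[V']-[V]$ has
rank zero and zero fibers at the singular points. So \eqref{RR} gives
$2-2\chi(V,V')=\chi(x,x)=-c_1(x)^2$. The last assertion follows from
Lemma~\ref{hom}(ii).

(ii) The long roots fall into two classes modulo $3\bbZ R$ for $G_2$, and into
three classes modulo $2\bbZ R$ for $F_4$. By twisting, it suffices to treat one
root in each class.

For $G_2$, let $\beta$ and $\gamma$ be the short and long simple roots. Let
$(M_1,M_2,M_3)$ be $(\beta,0,-\beta-\gamma)$ or $(\beta+\gamma,0,-\beta)$. For
$i<j$ the class $M_j-M_i$ is a negative short root. Its line bundle is acyclic,
and remains so after twisting by $b$. Hence
$$\Phi_{\calO(M_1)}\Phi_{\calO(M_2)}\calO(M_3+b)$$
is exceptional of rank $3$, with determinant $b\mp\gamma$. It is standard
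because short roots are non-Cartier at both singular points.

For $F_4$, put $D_i=e_4+e_6-e_i$ for $i=1,2,3$. Then $\ell-D_i$ is the long root
$2h-\sum_{j\ne i}e_j$. These three roots differ by long roots, so they represent
the three classes. The class $D_i$ has degree $1$ and square $-3/2$, and it is
non-Cartier at all three singular points. Thus $\chi(\calO(D_i))=0$. It has no
$H^2$, since $\Sigma$ is nef and $\deg(K-D_i)<0$. It has no $H^0$, since $h$ is
nef on $\tilde S_u$ and $h\cdot\pi^*D_i=-1/2$. So $\Phi_{\calO}\calO(D_i)$ is
defined, and it is standard with determinant $D_i$.
\end{proof}

We read the structure of $\fg$ from the branching rules for $3A_2\subset E_6$
and $3A_1+D_4\subset E_7$. The non-zero weights of $\fz$ on $\fg$ form a root
system of the same type as $R$. The long weights $\beta$ have one-dimensional
weight spaces and span $X(L)=X(\bar L)$. The weight space of a short weight
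$\alpha$ is $\Hom(\bbC^k_i,\bbC^k_j)$, where $i\ne j$ label factors of $[L,L]$.
The pair $(i,j)$ is determined by the class of $\alpha$ modulo $X(L)$. For $E_6$
the two classes give $(1,2)$ and $(2,1)$. For $E_7$ the three classes give the
three unordered pairs. The reflection in a long simple weight has a
representative centralizing $[L,L]$. The reflection in a short simple weight
exchanges the factors $i$ and $j$, as the two blocks of an $SL_{2k}$.

Reversing the Dynkin diagram gives an isomorphism $\theta:X(L)\to\bbZ R$. It
preserves positivity, sends the $\beta$ to the short roots of $R$, and sends the
$k\alpha$ to the long roots. Choose a long root $\kappa_i$ for each factor, one
in each class, so that
\begin{equation}\label{cong}
\theta(k\alpha)\equiv\kappa_j-\kappa_i\pmod{k\bbZ R}
\end{equation}
whenever $\alpha$ has weight space $\Hom(\bbC^k_i,\bbC^k_j)$. For $E_6$, take
$\kappa_1=-\kappa_2=\theta(3\alpha)$ with $\alpha$ of type $(1,2)$. For $E_7$,
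take $\kappa_i=\theta(2\alpha)$ with $\alpha$ belonging to the pair not
containing $i$. Let $V_i$ be the standard bundle with determinant
$D_0+\kappa_i$.

The $\bbP(V_i)$ and $\theta$ define a bundle for the target of the isogeny
$$\textstyle\bar L\longrightarrow\prod_iPGL_k\times\Hom(X(L),\bbC^*).$$
We claim that it lifts to $\bar L$. Since the $V_i$ are filtered by line
bundles, it is enough to lift the associated torus bundle. For this, the
rational class attached to each root of $\fg$ must lie in $\Pi$. This is clear
for the roots of $\fl$ and for the long weights. For the remaining roots it is
the congruence \eqref{cong}. The resulting bundle $\calL_u$ is unique because
$\Pi$ is torsion-free, and it satisfies (T1).

We have $\fg_\beta(\calL_u)=\calO(\theta\beta)$ and
$\fg_\alpha(\calL_u)=\sHom(V,V')$, where $V,V'$ are standard and
$\det V'-\det V=\theta(k\alpha)$. This class has square $-2$, so $\chi(V,V')=0$.
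For negative weights these bundles are acyclic by Lemma~\ref{hom}. Since the
$V_i$ are exceptional, (T2) follows.

The reflection in a short root of $R$ fixes each $\kappa_i$ modulo $k\bbZ R$.
The reflection in $\theta(k\alpha)$ exchanges the classes of $\kappa_i$ and
$\kappa_j$. Thus $W$ permutes the classes just as it permutes the factors of
$[L,L]$. By Lemma~\ref{standard}(i), a framed isomorphism permutes the
$\bbP(V_i)$ accordingly. Now (T3) follows from the uniqueness of $\calL_u$.

\subsection{Bundles over smooth surfaces}

\begin{proposition}\label{smooth}
Suppose that $R$ has two root lengths and that $\fh_y=\fz$. Then $\fg(\xi_y)$ is
not the restriction of a rigid $Lie(G)$-bundle over any smooth rational surface
$S$ with $\Sigma\in|-K_S|$.
\end{proposition}

\begin{proof}
Let $\scrG$ be such a bundle. Its structure group reduces to $\bar\bG$, since
$S$ is simply connected. Rigidity and \eqref{triangle} give
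$H^0(\scrG)=H^0(\scrG|_\Sigma)=\fz$. A general section has constant invariant
polynomials, and its semisimple part reduces $\scrG$ to $\bar L$. The trivial
summand $\fz\otimes\calO$ accounts for all the cohomology. So every other
irreducible constituent of $\fg$ gives an acyclic bundle.

Let $Q$ be the quadratic form on $X(L)\otimes\mathbb Q$ given by the
self-intersection of associated line bundles. These have degree zero on
$\Sigma$. For a constituent of weight $\alpha$, Riemann--Roch and the vanishing
of $\chi$ on the simple factors of $\fl$ give
$$\chi=\begin{cases}
1+\frac12Q(\alpha)&\text{for a one-dimensional constituent},\\
1+\frac12Q(k\alpha)&\text{for }\Hom(\bbC_i^k,\bbC_j^k),\ i\ne j,\\
\frac32Q(\alpha)&\text{for }S^2\bbC^2.
\end{cases}$$
Each of these must vanish.

If $c=1$, choose roots $x,x'$ such that $x\pm x'$ are roots. In the cases of
Section~\ref{exc}, make the same choice in $\theta^{-1}(R)$. In the cases of
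Sections~\ref{orth} and~\ref{odd}, take $x=\delta_1$ and $x'=\delta_2$. Then
$Q(x\pm x')=-2$, so $Q(x)+Q(x')=-2$ by the parallelogram law. But the formulas
give $Q(x)=Q(x')=0$ for the twisted forms of $Sp$ and $Spin(2m+3)$. They give
$Q(x)=Q(x')=-\frac12$ for the vector type of $Spin(2m+4)$, and $Q(x)=Q(x')=-2$
in all other cases. This is a contradiction.
\end{proof}

\section{Conclusion}

Section~\ref{cases} provides a tautological system for every pair $(\tilde
G,c)$. Proposition~\ref{criterion} therefore proves parts (i)--(iii) of
Theorem~\ref{main}. The set $J$ is empty for $SU(n)$, and for simply laced
groups with $c=1$. In every other case with $r\geq2$ the system $R$ has two root
lengths, so Proposition~\ref{smooth} proves part (iv). \qed

\begin{remark}
The moduli space of $c$-pairs is a weighted projective space \cite{Lo,FM2}.
Hence so is $\overline{\calS(\Sigma,G,c)}$.
\end{remark}

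\begin{remark}
Schweigert \cite{Sch} observed that the moduli space of $c$-pairs is isomorphic
to the moduli space of flat bundles for another, simply connected, group. In our
construction that group is the one with root system $R$. For example, one and
the same surface of degree $2$ with three nodes carries a canonical $F_4$ bundle
and a canonical $E_7$ bundle of non-trivial type. Restricting both to $\Sigma$
realizes an isomorphism $\calM^{F_4,1}_\Sigma\cong\calM^{E_7/\bbZ_2,c}_\Sigma$.
\end{remark}

\begin{thebibliography}{FMW}
\bibitem[At]{At} M. F. Atiyah, {\it Vector bundles over an elliptic curve},
Proc. London Math. Soc. 7 (1957), 414--452.
\bibitem[BFM]{BFM} A. Borel, R. Friedman and J. W. Morgan, {\it Almost commuting
elements in compact Lie groups}, Mem. Amer. Math. Soc. 157 (2002);
arXiv:math/9907007.
\bibitem[Do]{Do} R. Donagi, {\it Principal bundles on elliptic fibrations},
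Asian J. Math. 1 (1997), 214--223.
\bibitem[Fr]{Fr} D. Fr\u{a}\c{t}il\u{a}, {\it Revisiting the moduli space of
semistable $G$-bundles over elliptic curves}, Ann. Inst. Fourier 71 (2021),
615--641.
\bibitem[FM1]{FM1} R. Friedman and J. W. Morgan, {\it Holomorphic principal
bundles over elliptic curves}, arXiv:math/9811130.
\bibitem[FM2]{FM2} R. Friedman and J. W. Morgan, {\it Holomorphic principal
bundles over elliptic curves II: the parabolic construction},
arXiv:math/0006174.
\bibitem[FM3]{FM3} R. Friedman and J. W. Morgan, {\it Exceptional groups and del
Pezzo surfaces}, Contemp. Math. 312 (2002); arXiv:math/0009155.
\bibitem[FMW]{FMW} R. Friedman, J. W. Morgan and E. Witten, {\it Vector bundles
and F theory}, Comm. Math. Phys. 187 (1997), 679--743.
\bibitem[Ha]{Ha} B. Harbourne, {\it Blowings-up of $\bbP^2$ and their
blowings-down}, Duke Math. J. 52 (1985), 129--148.
\bibitem[HP]{HP} L. Hille and M. Perling, {\it Tilting bundles on rational
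surfaces and quasi-hereditary algebras}, arXiv:1110.5843.
\bibitem[Ka]{Ka} T. Kawasaki, {\it The Riemann--Roch theorem for complex
$V$-manifolds}, Osaka J. Math. 16 (1979), 151--159.
\bibitem[Ku]{Ku} S. A. Kuleshov, {\it Exceptional and rigid sheaves on surfaces
with anticanonical class without base components}, arXiv:alg-geom/9511016.
\bibitem[LZ1]{LZ1} N. C. Leung and J. Zhang, {\it Moduli of bundles over
rational surfaces and elliptic curves I: simply laced cases}, arXiv:0906.3900.
\bibitem[LZ2]{LZ2} N. C. Leung and J. Zhang, {\it Moduli of bundles over
rational surfaces and elliptic curves II: non-simply laced cases}, Int. Math.
Res. Not. 2009, no. 24, 4597--4625.
\bibitem[Lo]{Lo} E. Looijenga, {\it Root systems and elliptic curves}, Invent.
Math. 38 (1976), 17--32.
\bibitem[Ma]{Ma} Yu. I. Manin, {\it Cubic forms}, 2nd ed., North-Holland, 1986.
\bibitem[Ra]{Ra} A. Ramanathan, {\it Stable principal bundles on a compact
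Riemann surface}, Math. Ann. 213 (1975), 129--152; {\it Moduli for principal
bundles over algebraic curves I}, Proc. Indian Acad. Sci. Math. Sci. 106 (1996),
301--328.
\bibitem[Re]{Re} M. Reid, {\it Young person's guide to canonical singularities},
Proc. Sympos. Pure Math. 46, Part 1 (1987), 345--414.
\bibitem[Sch]{Sch} C. Schweigert, {\it On moduli spaces of flat connections with
non-simply connected structure group}, Nuclear Phys. B 492 (1997), 743--755.
\bibitem[XZ]{XZ} M. Xu and J. Zhang, {\it $G$-bundles over elliptic curves for
non-simply laced Lie groups and configurations of lines in rational surfaces},
Pacific J. Math. 261 (2013), 497--510.
\end{thebibliography}

\end{document}
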